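\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defemph}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\val}[1]{[\![#1]\!]}
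\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Clo}[1]{\mathbf{Clo}(#1)}
\newcommand{\At}{A^{\mathrm{t}}}
\newcommand{\Ac}{A^{\mathrm{c}}}

\title{A Boone--Higman theorem\\ for algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equational theory which is finitely based and equationally complete is
decidable, and so are its reducts. In this paper, we prove the converse: every
consistent decidable equational theory in a finite signature has a conservative
extension which is finitely based and equationally complete. One new binary
operation and one axiom suffice. It follows that a non-trivial finitely
generated clone has solvable word problem if and only if it embeds in a finitely
presented simple clone, which answers the question of Boone and Higman with
algebraic theories in place of groups. The proof uses Kleene's recursion theorem
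to obtain finitely many identities which simulate an enumeration of their own
closed non-consequences. We also treat infinite signatures, and determine which
models of the given theory embed in models of the extension.
\end{abstract}

\tableofcontents

\section{Introduction}

A class of algebras such as groups or lattices satisfies infinitely many
identities. There are two common ways of describing them by finite means: a
finite list of axioms, and an algorithm which decides whether a given identity
holds. In general, neither kind of description yields the other.

There is one classical situation in which axioms do yield an algorithm. An
equational theory is \emph{equationally complete}~\cite{KalickiScott} if it is
consistent, but becomes inconsistent when any further identity is added; such
theories correspond to minimal varieties. An equationally complete theory with a
finite basis is decidable, since we can search at the same time for a proof and
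for a refutation of a given identity. The theory stays decidable if we forget
some of its operations. We shall show that every consistent decidable equational
theory in a finite signature arises in this way.

\medskip

This statement belongs to a well-known family. An equational theory, taken up to
a change of basic operations, is a \emph{clone}, that is, a monoid for the
substitution monoidal product~\cite{KellyPower,FPT}. It can therefore be studied
as an algebra in its own right. Finitely based theories are then finitely
presented clones, equationally complete theories are simple clones, and
decidable theories are clones with solvable word problem. For groups,
Kuznetsov~\cite{Kuznetsov} observed that finitely presented simple groups have
solvable word problem, and Boone and Higman~\cite{BooneHigman} asked whether
every finitely generated group with solvable word problem embeds in one. They
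regarded simplicity as a counterpart of logical completeness;
see~\cite[Section~3.1]{BBMZ}. We answer the same question for the theories
themselves. To our knowledge the answer was not known, even for finitely based
theories.

Let us recall the closest earlier results. Boone and Higman obtained an
embedding in a simple subgroup of a finitely presented group,
Thompson~\cite{Thompson} made the simple group finitely generated, and Evans,
Mandelberg and Neff~\cite{EMN} proved analogues of the Boone--Higman theorem for
several other kinds of algebras. A proof of the full conjecture for groups has
recently been announced~\cite{OpenAI}. We do not use it, and it has no evident
bearing on our question: the theory of $G$-sets is not equationally complete for
any non-trivial group $G$, simple or not.

On the side of equational logic, Pigozzi~\cite{Pigozzi81} showed that every
variety with certain weak amalgamation and joint embedding properties is
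isomorphic to a coreflective subcategory of a minimal variety. That statement
does not provide a finite basis. Finite axiomatisation by means of auxiliary
symbols goes back to Kleene~\cite{Kleene} and to Craig and
Vaught~\cite{CraigVaught} in first-order logic, and was developed for equations
in the theory of data types. Bergstra and Tucker~\cite{BergstraTucker} gave
every computable data type a finite specification which is both initial and
final; this is a completeness property for identities \emph{without variables}.
Bergstra and Heering~\cite{BergstraHeering} treated identities with variables,
and obtained $\omega$-complete specifications using hidden sorts and functions.
Their condition concerns the identities of the initial model, whereas
equational completeness concerns those of every non-trivial model.

\medskip

Our main result is Theorem~\ref{thm:main}. It says that a consistent equational
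theory $E$ in a finite signature is decidable if and only if it has a finitely
based, equationally complete conservative extension. The extension can be chosen
to have just one new operation symbol, which is binary, and just one axiom.

The difficulty is a circularity. As in~\cite{BooneHigman}, one can adjoin for
each pair of unequal terms a witness which collapses the theory as soon as the
two terms are identified. As in Higman's embedding theorem~\cite{Higman}, one
can then replace the infinitely many resulting axioms by finitely many, by
simulating a machine. But the simulation needs new operations. These create new
pairs of unequal terms, among them computations on meaningless or variable data,
and such pairs have no witnesses.

We resolve this by a fixed point argument. After the preliminaries in
Sections~\ref{sec:conventions} and~\ref{sec:free}, we write down in
Section~\ref{sec:identities} a finite set $\Gamma_e$ of identities for every
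program $e$. It supplies a witness for each pair of closed terms printed by $e$.
In Section~\ref{sec:algebras} we construct a candidate model $\wh{A}_e$, in
which terms can be evaluated effectively however $e$ behaves. This is possible
because the output of $e$ is accessible only through a unary clock, and a term
printed by time $n$ is too short to refer to time $n$. We also show that two
terms with different values have closed instances with different values. In
Section~\ref{sec:complete} we apply the recursion theorem to find a program $e$
which prints exactly the pairs of closed terms that differ in $\wh{A}_e$. For
this program, $\Gamma_e$ is the required basis. The recursion theorem has been
put to a comparable use in the construction of aperiodic and minimal shifts of
finite type~\cite{DRS,DR}.

\medskip

In Section~\ref{sec:consequences} we deduce the embedding theorem for clones,
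allowing infinite signatures. We also show that our extension retains as many
models of $E$ as an equationally complete conservative extension can. For
example, there is a minimal variety of groups with one extra binary operation,
defined by one identity, such that every group embeds in one of its members.

Our axioms duplicate and discard variables. The argument therefore does not
apply to linear notions of algebraic theory, such as operads or PROPs, and we
make no claim about them.

\section{Conventions on equational theories}
\label{sec:conventions}

We refer to~\cite{TaylorSurvey} for equational logic and to~\cite{TaylorClone}
for clones.

\subsection{Equational theories}

A \defemph{signature} is a set of operation symbols, each with an arity in
$\NN=\{0,1,\dots\}$. It is \defemph{computable} if it is finite, or is given as
a sequence $f_0,f_1,\dots$ with computable arities. Terms are built from the
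variables $x_0,x_1,\dots$, for which we also use other letters, and a term is
\defemph{closed} if it contains no variable. We often omit the brackets after a
unary symbol. We write $\Gamma\vdash s\approx t$ if the identity $s\approx t$ is
derivable from the set $\Gamma$ of identities, or equivalently holds in all
models of $\Gamma$. An \defemph{equational theory} in a signature $\Sigma$ is a
set of $\Sigma$-identities closed under derivability.

\begin{definition}
An equational theory $E$ in a computable signature $\Sigma$ is:
\begin{itemize}
\item \defemph{consistent} if it does not contain $x_0\approx x_1$;
\item \defemph{equationally complete} if it is maximal among the consistent
equational theories in $\Sigma$;
\item \defemph{finitely based} (resp.\ \defemph{one-based}) if $\Sigma$ is finite
and $E$ is the set of consequences of finitely many identities (resp.\ of one
identity);
\item \defemph{decidable} if membership in $E$ is decidable.
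\end{itemize}
A \defemph{conservative extension} of $E$ is an equational theory, in a
signature containing $\Sigma$, whose $\Sigma$-identities are exactly the members
of $E$. A model of $E$ is \defemph{generic} if it satisfies no $\Sigma$-identity
outside $E$.
\end{definition}

The free model on countably infinitely many generators is generic. If $E$ is
consistent, every generic model has at least two elements. The easy half of our
theorem is the following standard fact.

\begin{proposition}
\label{prop:easy}
If $E$ has a finitely based, equationally complete conservative extension, then
$E$ is decidable.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a finite basis of the extension. For each identity $s\approx t$,
exactly one of $\Gamma\vdash s\approx t$ and
$\Gamma\cup\{s\approx t\}\vdash x_0\approx x_1$ holds. We find out which by
enumerating derivations.
\end{proof}

\subsection{Clones}

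A \defemph{clone} consists of sets $T_n$ ($n\geq1$) of $n$-ary operations,
together with projections and composition maps $T_k\times(T_n)^k\to T_n$
satisfying the unit and associativity laws. We omit $T_0$, so a constant is
recorded as a constant unary operation. A clone is \defemph{non-trivial} if its
two binary projections differ, and \defemph{simple} if it has exactly two
congruences.

An equational theory $E$ in $\Sigma$ has a clone $\Clo{E}$, whose $n$-ary
operations are the terms in $x_0,\dots,x_{n-1}$ modulo $E$. Every clone is of
this form up to isomorphism, with $\Sigma$ any set of generators. Congruences on
$\Clo{E}$ correspond to equational theories in $\Sigma$ containing $E$. Thus
$\Clo{E}$ is non-trivial if and only if $E$ is consistent, and simple if and
only if $E$ is equationally complete. For finite $\Sigma$, it is finitely
presented if and only if $E$ is finitely based, and it has solvable word problem
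if and only if $E$ is decidable. A conservative extension $E'$ of $E$ gives an
embedding $\Clo{E}\to\Clo{E'}$.

\section{Freely adjoined operations}
\label{sec:free}

Our models will be obtained by modifying an algebra in which the new operations
obey no laws at all. Here we record the properties of that algebra. They are a
simple case of Pigozzi's analysis of joins of theories in disjoint
signatures~\cite{Pigozzi74}, and we include the short proofs.

Let $E$ be a consistent decidable equational theory in a computable signature
$\Sigma$, and let $B$ be a generic model of $E$, of any cardinality. Let $\Delta$
be a finite signature disjoint from $\Sigma$, and put $\Omega=\Sigma\cup\Delta$.

\begin{definition}
\label{def:A}
Put $Y_0=\emptyset$ and $A_0=B$. Let $Y_{n+1}$ consist of the variables and of
all formal expressions $g(a_1,\dots,a_k)$ with $g\in\Delta$ of arity $k$ and
$a_1,\dots,a_k\in A_n$. Let $A_{n+1}$ be the coproduct, among models of $E$, of
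$B$ and the free model on $Y_{n+1}$. The inclusion $Y_n\subseteq Y_{n+1}$ induces
a homomorphism $A_n\to A_{n+1}$. It has a retraction since $A_n$ is non-empty,
and we regard it as an inclusion. We put
\[
A=\bigcup_n A_n,\qquad Y=\bigcup_n Y_n.
\]
We make $A$ an $\Omega$-algebra by letting $g\in\Delta$ send $(a_1,\dots,a_k)$
to the expression $g(a_1,\dots,a_k)$.
\end{definition}

As a $\Sigma$-algebra, $A$ is the coproduct of $B$ and the free model on $Y$.

\begin{lemma}
\label{lem:free}
\begin{enumerate}
\item The maps $B\to A$ and $Y\to A$ are injective. For $Z\subseteq Y$, the
$\Sigma$-subalgebra generated by $B\cup Z$ contains no element of
$Y\setminus Z$.
\item Let $p,q$ be $\Sigma$-terms in $m$ variables and let $y_1,\dots,y_m\in Y$
be distinct. Then $p(y_1,\dots,y_m)=q(y_1,\dots,y_m)$ in $A$ if and only if
$p\approx q$ belongs to $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every function $Y\to B$ extends to a $\Sigma$-homomorphism $A\to B$ which is the
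identity on $B$. Since $B$ has at least two elements, such homomorphisms
separate the elements of $Y$. Moreover, for $y\notin Z$ there are two of them
which agree on $B\cup Z$ and differ at $y$. This proves the first clause. If
$p\approx q$ is not in $E$, then it fails at some $b_1,\dots,b_m\in B$, and
sending $y_i$ to $b_i$ shows that it fails at $y_1,\dots,y_m$. The converse holds
since $A$ satisfies $E$.
\end{proof}

We call the elements of $Y$ \defemph{formal}. A formal element
$g(a_1,\dots,a_k)$ determines its \defemph{head} $g$ and its
\defemph{components} $a_1,\dots,a_k$. The \defemph{level} of $a\in A$ is the
least $n$ with $a\in A_n$. By Lemma~\ref{lem:free}, the formal elements of $A_n$
are those of $Y_n$. Hence the components of a formal element have smaller level
than the element itself.

For an $\Omega$-term $t$, let $|t|\in A$ be its value when each variable is
interpreted as itself. We put
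\[
\At=\{\,|t| : t\text{ is an $\Omega$-term}\,\},\qquad
\Ac=\{\,|t| : t\text{ is a closed $\Omega$-term}\,\}.
\]
The \defemph{blocks} of $t$ are its maximal subterm occurrences which are
variables or begin with a symbol of $\Delta$. So $t$ is a $\Sigma$-term applied
to its blocks, and the values of the blocks are formal.

\begin{lemma}
\label{lem:decide}
Let $s$ and $t$ be $\Omega$-terms.
\begin{enumerate}
\item If $|t|$ is formal, then it is the value of a block of $t$.
\item We have $|s|=|t|$ if and only if $E\vdash s\approx t$, and this relation is
decidable.
\item One can decide whether $|t|$ is formal with a given head, and if so find
subterms of $t$ whose values are its components.
\end{enumerate}
The algorithms do not depend on $B$.
\end{lemma}
\begin{proof}
The first clause is Lemma~\ref{lem:free}(1), with $Z$ the set of values of the
blocks of $t$.

For the second, $E\vdash s\approx t$ implies $|s|=|t|$ since $A$ satisfies $E$.
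We obtain the converse and the algorithm by induction on the larger of the
depths of $s$ and $t$. Consider all the blocks of $s$ and of $t$. Two of them
have the same value if and only if they are the same variable, or begin with the
same symbol and have arguments with the same values. By induction we can compute
the partition of the blocks by their values, and blocks in the same class are
provably equal. Replacing the blocks by variables, one for each class, turns $s$
and $t$ into $\Sigma$-terms $p$ and $q$. By Lemma~\ref{lem:free}(2), $|s|=|t|$
if and only if $p\approx q$ belongs to $E$. This condition is decidable and
implies $E\vdash s\approx t$.

For the third clause, compare $t$ with each of its blocks.
\end{proof}

In particular, $\At$ and $\Ac$ are closed under taking components.

\section{Computations as identities}
\label{sec:identities}

From now until the end of Section~\ref{sec:fixed}, the signature $\Sigma$ is
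finite and $E$ is a consistent decidable equational theory in $\Sigma$. In this
section we associate a finite set $\Gamma_e$ of identities with each $e\in\NN$.

\subsection{The auxiliary symbols}
\label{sec:symbols}

Let $\Delta$ consist of a constant $\zero$, unary symbols $\sS$, $\sK$, $\sL$,
$\sR$, $\sT$, $\sP$, binary symbols $\pr{-,-}$, $\sH$, $\ast$, a ternary symbol
$\sM$ and a symbol $\sD$ of arity four. As before, $\Omega=\Sigma\cup\Delta$. We
call $\pr{-,-}$ \defemph{pairing}, and write $\pr{t}=t$ and
$\pr{t_1,\dots,t_k}=\pr{t_1,\pr{t_2,\dots,t_k}}$.

We use two encodings of natural numbers, and it matters that they are different.
Time is counted by the \defemph{numerals} $\num{n}=\sS^n\zero$. States and
register contents are encoded by $\code{0}=\zero$ and
$\code{n+1}=\pr{\zero,\code{n}}$.

The symbol $\ast$ will be used to define all the others, by means of a
non-overlapping system of terms (cf.~\cite{McNulty}). Put $z^{[0]}=z$ and
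$z^{[i+1]}=z^{[i]}\ast z^{[i]}$, and put
\[
\tau(y_1)=y_1,\qquad
\tau(y_1,\dots,y_k)=(y_1\ast y_1)\ast\tau(y_2,\dots,y_k)\quad(k\geq2).
\]
List the finitely many symbols of $\Omega\setminus\{\ast\}$ as $g_1,g_2,\dots$,
and let $k_i$ be the arity of $g_i$. We define
\begin{equation}
\label{eq:mu}
\mu_i=(z\ast(z\ast z))\ast z^{[i]},\qquad\text{where }
z=\tau(y_1,\dots,y_{\max(k_i,1)}).
\end{equation}

\subsection{Printing machines}

Let $x$ be a fixed variable, and let $\Lambda$ be the finite alphabet
$\Omega\cup\{x,\#\}$. A \defemph{printing machine} has finitely many states
$0,1,\dots$ and finitely many registers holding natural numbers. Each state $q$
carries exactly one instruction, of one of the following kinds:
\begin{itemize}
\item add $1$ to register $i$ and go to $q'$;
\item test register $i$: if it is zero go to $q'$, and otherwise subtract $1$
from it and go to $q''$;
\item print a specified letter of $\Lambda$ and go to $q'$.
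\end{itemize}
On input $e$, the machine starts in state $0$ with $e$ in its first register and
zero in the others. It runs for ever, and prints a finite or infinite word $w_e$.

Let $(\varphi_e)_{e\in\NN}$ be the usual enumeration of the partial computable
functions, and number the letters of $\Lambda$. Register machines compute all
partial computable functions~\cite{ShepherdsonSturgis}. So we may fix a printing
machine for which $w_e$ consists of the letters numbered
$\varphi_e(0),\varphi_e(1),\dots$, for as long as these values are defined and
are numbers of letters. Note that $\Omega$ was fixed before the machine.

\begin{lemma}
\label{lem:kleene}
Let $(w'_e)_{e\in\NN}$ be infinite words over $\Lambda$ such that the $n$-th
letter of $w'_e$ is computable from $e$ and $n$. Then $w_e=w'_e$ for some $e$.
\end{lemma}
\begin{proof}
By Kleene's recursion theorem~\cite[Section~11.2]{Rogers}, for every computable
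function $\psi(e,n)$ there is an $e$ with $\varphi_e(n)=\psi(e,n)$ for all $n$.
\end{proof}

We read the printed word as a description of pairs of terms in reverse Polish
notation. Alongside the machine we keep a stack of $\Omega$-terms in the
variable $x$, initially empty, and an \defemph{output term}, initially another
variable $o$. Printing $x$ pushes $x$. Printing a symbol $f$ of arity $m$
replaces the top entries $t_1,\dots,t_m$ (with $t_m$ topmost) by
$f(t_1,\dots,t_m)$. Printing $\#$ removes the top two entries $t_1,t_2$ and makes
$\pr{t_1,t_2}$ the output term. If the stack has too few entries for an
instruction, the run is \defemph{frozen}: nothing changes from then on.

Let $k$ be the number of registers. For a state $q$ and terms $o$, $\sigma$ and
$\vec\rho=(\rho_1,\dots,\rho_k)$, we abbreviate
\[
\cf(o,q,\sigma,\vec\rho)=\pr{o,\code{q},x,\sigma,\rho_1,\dots,\rho_k}.
\]

\begin{definition}
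\label{def:config}
Suppose that after $n$ steps on input $e$ the state is $q$, the registers hold
$r_1,\dots,r_k$, the stack is $t_1,\dots,t_m$ and the output term is $u$. The
\defemph{configuration} at time $n$ is the term
\[
C^e_n(o,x)=\cf\big(u,\,q,\,\pr{t_m,\dots,t_1,\zero},\,
(\code{r_1},\dots,\code{r_k})\big).
\]
\end{definition}

The term $C^e_n$ is computable from $e$ and $n$. It is built by pairing from
$\zero$, $o$, $x$ and terms which have been printed. Each of the latter has at
most $n$ symbols, counting occurrences of operation symbols and of variables.

\begin{definition}
The \defemph{transition identities} are the following, for each state $q$
according to its instruction. Here $o,\sigma,\rho_j,y_j$ are distinct variables
other than $x$, and $\vec\rho\,[t]$ is $\vec\rho$ with its $i$-th entry replaced
by $t$.
\begin{align*}
&\text{add:}&
\sT\,\cf(o,q,\sigma,\vec\rho)
&\approx\cf(o,q',\sigma,\vec\rho\,[\pr{\zero,\rho_i}])\\
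&\text{test:}&
\sT\,\cf(o,q,\sigma,\vec\rho\,[\zero])
&\approx\cf(o,q',\sigma,\vec\rho\,[\zero])\\
&&\sT\,\cf(o,q,\sigma,\vec\rho\,[\pr{\zero,\rho_i}])
&\approx\cf(o,q'',\sigma,\vec\rho)\\
&\text{print $f$:}&
\sT\,\cf(o,q,\pr{y_m,\dots,y_1,\sigma},\vec\rho)
&\approx\cf(o,q',\pr{f(y_1,\dots,y_m),\sigma},\vec\rho)\\
&\text{print $x$:}&
\sT\,\cf(o,q,\sigma,\vec\rho)
&\approx\cf(o,q',\pr{x,\sigma},\vec\rho)\\
&\text{print $\#$:}&
\sT\,\cf(o,q,\pr{y_2,y_1,\sigma},\vec\rho)
&\approx\cf(\pr{y_1,y_2},q',\sigma,\vec\rho)
\end{align*}
\end{definition}

We say that $e$ \defemph{lists} the pairs of terms $(s_i,t_i)_{i\in\NN}$ if
$w_e=s_0t_0\#s_1t_1\#\cdots$, with the terms written in reverse Polish notation.
In this case the run is never frozen, and so for every $n$,
\begin{equation}
\label{eq:step}
\sT\,C^e_n\approx C^e_{n+1}\quad
\text{is a substitution instance of a transition identity.}
\end{equation}
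Moreover, the output terms which occur during the run are exactly $o$ and the
terms $\pr{s_i,t_i}$.

\subsection{The identities $\Gamma_e$}

We use two runs of the machine. The first one imposes the identities of $E$. For
a $\Sigma$-term $p$, let $p^\circ$ be the result of substituting $\sL\sR^ix$ for
each $x_i$. By Lemma~\ref{lem:kleene}, applied to a constant family, we may fix
$d\in\NN$ which lists the pairs $(p^\circ,q^\circ)$ for all $p\approx q$ in $E$.
The second run has an input $e$ which is arbitrary for the moment. We put
\[
U_n(x)=C^d_n(\pr{\zero,\zero},x),\qquad
V^e_n=C^e_n(\pr{\zero,\pr{\zero,\zero}},\zero).
\]
The term $U_n$ involves only the symbols of $\Sigma$ together with $\zero$,
$\sL$, $\sR$ and pairing. The term $V^e_n$ is closed.

\begin{definition}
\label{def:gamma}
The finite set $\Gamma_e$ consists of the following identities:
\begin{description}
\item[(I1)] the transition identities;
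\item[(I2)] $\sL\pr{y,z}\approx y$ and $\sR\pr{y,z}\approx z$;
\item[(I3)] $\sH(\zero,x)\approx U_0(x)$ and $\sH(\sS y,x)\approx\sT\sH(y,x)$;
\item[(I4)] $\sL\sL\sH(y,x)\approx\sR\sL\sH(y,x)$;
\item[(I5)] $\sP\zero\approx V^e_0$ and $\sP\sS y\approx\sT\sP y$;
\item[(I6)] $\sD(y,\sL\sL\sP y,z,z')\approx z$ and
$\sD(y,\sR\sL\sP y,z,z')\approx z'$;
\item[(I7)] $\sM(y,y,z)\approx z$, $\sM(y,z,z)\approx y$ and
$\sM(y,z,y)\approx y$;
\item[(I8)] $\mu_i\approx g_i(y_1,\dots,y_{k_i})$ for each $i$.
\end{description}
\end{definition}

Thus $\sH$ and $\sP$ give the configurations of the two runs as functions of
time. The identity (I4) makes the two members of each pair listed by $d$ equal,
and (I6) keeps apart the two members of each pair listed by $e$. The identities
(I7) and (I8) serve only to reduce the numbers of axioms and of symbols.

\begin{proposition}
\label{prop:derive}
For every $e$ and $n$ we have $\Gamma_e\vdash\sH(\num{n},x)\approx U_n(x)$, and
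$\Gamma_e$ proves every identity of $E$. If $e$ lists pairs $(s_i,t_i)$ of closed
terms, then also $\Gamma_e\vdash\sP\num{n}\approx V^e_n$ for every $n$, and
$\Gamma_e\cup\{s_i\approx t_i\}\vdash x_0\approx x_1$ for every $i$.
\end{proposition}
\begin{proof}
The identities for $\sH(\num{n},x)$ and $\sP\num{n}$ follow by induction on $n$
from (I3), (I5) and~(\ref{eq:step}).

Let $p\approx q$ be in $E$, with variables among $x_0,\dots,x_m$. Choose $n$ such
that the first entry of $U_n$ is $\pr{p^\circ,q^\circ}$. Then (I2) and (I4) give
$p^\circ\approx q^\circ$. Substituting $\pr{x_0,\dots,x_m,\zero}$ for $x$ and
using (I2), we obtain $p\approx q$.

Similarly, choose $n$ such that the first entry of $V^e_n$ is $\pr{s_i,t_i}$.
Then (I2) and (I6) give $\sD(\num{n},s_i,x_0,x_1)\approx x_0$ and
$\sD(\num{n},t_i,x_0,x_1)\approx x_1$. The last assertion follows.
\end{proof}

\section{The algebras $\wh{A}_e$}
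\label{sec:algebras}

Fix a generic model $B$ of $E$, and let $A$ be the $\Omega$-algebra of
Definition~\ref{def:A}. For each $e\in\NN$ we define a second $\Omega$-algebra
$\wh{A}_e$ with the same $\Sigma$-reduct. Nothing is assumed about $e$ in this
section, and $\wh{A}_e$ need not satisfy $\Gamma_e$.

\subsection{The operations}

Symbols and terms without a hat are always interpreted in $A$. An element of $A$
is a numeral if it equals $\num{n}$ for some $n$, which is then unique. Let $u$ be
a $\Delta$-term. An element $a$ \defemph{matches} $u$ if $a=u(\vec b)$ for some
values $\vec b$ of the variables of $u$. These values are unique, as they can be
read off from $a$ by repeatedly taking components.

\begin{lemma}
\label{lem:match}
\begin{enumerate}
\item For each $a\in A$ there is at most one transition identity
$\sT u\approx u'$ such that $a$ matches $u$.
\item Each element of $A$ matches at most one of the terms $\mu_j$. An element
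matching a proper non-variable subterm of some $\mu_i$ matches none of the
terms $\mu_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\code{q}$ are distinct, and $\zero$ is not a pair. This proves the
first clause.

For the second, define $\ell\colon A\to\NN$ by recursion on the level, by
$\ell(a\ast b)=\ell(a)+\ell(b)$ and $\ell(a)=1$ if $a$ is not formal with head
$\ast$. Suppose that $a\ast b$ matches $\mu_j$. By~(\ref{eq:mu}) we have
$\ell(a)/\ell(b)=3/2^j$, which determines $j$. Also $a$ is not of the form
$c\ast c$, since $\ell$ differs on its two components. Now a proper non-variable
subterm of $\mu_i$ has one of the forms $t\ast t$, $t\ast(t\ast t)$ and
$(t\ast t)\ast t'$. In the first two cases the ratio is $1$ or $1/2$, and in the
third the left component is of the form $c\ast c$.
\end{proof}

We first define the new operations relative to an arbitrary sequence
$v=(v_n)_{n\in\NN}$ in $A$, which gives the values of $\sP$ at the numerals. For a
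term $t$, we write $\wh{t}$ for the term function obtained from the new
operations.

\begin{definition}
\label{def:ops}
For $g\in\Omega$, the value $\wh{g}(\vec a)$ is given by the first of the
following clauses which applies. If none applies, then
$\wh{g}(\vec a)=g(\vec a)$.
\begin{description}
\item[(O1)] $\wh{\sL}\pr{a,b}=a$ and $\wh{\sR}\pr{a,b}=b$. If $j$ is not a
numeral, then $\wh{\sR}(\sL\sH(j,b))=\sL\sL\sH(j,b)$.
\item[(O2)] $\wh{\sH}(\num{n},b)=\wh{U}_n(b)$.
\item[(O3)] $\wh{\sP}\num{n}=v_n$.
\item[(O4)] $\wh{\sD}(j,a,b,b')$ is $b$ if $a=\wh{\sL}\wh{\sL}\wh{\sP}j$, and
failing that it is $b'$ if $a=\wh{\sR}\wh{\sL}\wh{\sP}j$.
\item[(O5)] $\wh{\sM}(a,a,b)=b$ and $\wh{\sM}(a,b,b)=\wh{\sM}(a,b,a)=a$.
\item[(O6)] $\wh{\sT}(u(\vec b))=\wh{u'}(\vec b)$ for each transition identity
$\sT u\approx u'$. If $j$ is not a numeral, then
$\wh{\sT}(\sH(j,b))=\sH(\sS j,b)$ and $\wh{\sT}(\sP j)=\sP\sS j$.
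\item[(O7)] $a\mathbin{\wh{\ast}}a'=\wh{g}_i(b_1,\dots,b_{k_i})$ if
$a\ast a'=\mu_i(\vec b)$.
\end{description}
\end{definition}

In particular, the operations of $\Sigma$ are unchanged, as are $\zero$, $\sS$,
$\sK$ and pairing. The definition is unambiguous by Lemma~\ref{lem:match}. It is
also well founded. The clauses (O1)--(O5) use only operations defined before
them. In (O6), the term $u'$ contains at most one symbol other than $\zero$ and
pairing, and this symbol is applied to variables. So (O6) and (O7) call
$\wh{\sT}$ or $\wh{\ast}$ only on iterated components of their arguments, and
these two operations are defined together by recursion on the largest level of
an argument.

By the \defemph{evaluation} of $\wh{t}(\vec a)$ we mean the finite process of
unfolding these clauses. It is made up of the following \defemph{basic steps}:
\begin{itemize}
\item applying an operation of $A$;
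\item testing two elements for equality;
\item testing whether an element is formal with a given head other than $\sK$,
and if so taking its components;
\item \defemph{consulting} $v_n$, that is, using (O3) with this $n$.
\end{itemize}
Indeed, matching the terms which occur in the clauses reduces to these tests. So
does the test for being a numeral, which terminates because levels decrease.

\subsection{A filtration}

We want $v_n$ to be the value of $V^e_n$. This looks circular, since $V^e_n$ may
contain the symbol $\sP$. The following filtration bounds the numerals which can
be extracted from an element, and shows that there is no circularity.

\begin{definition}
A formal element is \defemph{opaque} if it is a variable, or if its head is none
of $\sS$, $\ast$ and pairing. Put $W_{-1}=\emptyset$. For $k\geq0$, let $W_k$ be
the smallest $\Sigma$-subalgebra of $A$ which contains $B$, the opaque elements
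and the elements $\sS a$ with $a\in W_{k-1}$, and which is closed under $\ast$
and pairing.
\end{definition}

\begin{lemma}
\label{lem:W}
Let $k\geq 0$.
\begin{enumerate}
\item We have $W_{k-1}\subseteq W_k$, and every operation of $A$ maps $W_k$ into
$W_{k+1}$.
\item If $\pr{a,b}$ or $a\ast b$ lies in $W_k$, then so do $a$ and $b$.
\item If $\num{n}\in W_k$, then $n\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first clause follows from the definition, by induction on $k$. Let $Z$
consist of the opaque elements, the elements $\sS a$ with $a\in W_{k-1}$, and the
elements $\pr{a,b}$ and $a\ast b$ with $a,b\in W_k$. The $\Sigma$-subalgebra
generated by $B\cup Z$ is contained in $W_k$. It is therefore closed under $\ast$
and pairing, and so equals $W_k$. By Lemma~\ref{lem:free}(1), every formal element
of $W_k$ lies in $Z$. This gives the second clause. It also shows that
$\sS a\in W_k$ implies $a\in W_{k-1}$, which gives the third.
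\end{proof}

\begin{lemma}
\label{lem:bound}
Let $n\in\NN$, and suppose that $v_m\in W_m$ for all $m<n$. Each of the following
evaluations consults $v_m$ only for $m<n$, and has its result in $W_n$:
\begin{enumerate}
\item that of $\wh{g}(\vec a)$, where $n\geq1$, $g\in\Omega$ and the arguments
$\vec a$ lie in $W_{n-1}$;
\item that of a closed term with at most $n$ symbols;
\item that of $V^e_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the first case. A result $g(\vec a)$ lies in $W_n$ by
Lemma~\ref{lem:W}(1), and opaque results lie in $W_0$. By Lemma~\ref{lem:W}(2),
the set $W_{n-1}$ is closed under $\wh{\sL}$ and $\wh{\sR}$. Hence it is closed
under all the functions $\wh{U}_m$, and so under $\wh{\sH}$. None of these
operations consults $v$. If $\num{m}\in W_{n-1}$, then $m<n$ by
Lemma~\ref{lem:W}(3), and $v_m\in W_m\subseteq W_n$; this deals with $\wh{\sP}$.
The operation $\wh{\sD}$ calls $\wh{\sP}$ only on its first argument, and the
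clauses (O4) and (O5) return one of the arguments.

For $\wh{\sT}$ and $\wh{\ast}$ we use induction on the largest level of an
argument. The elements $\vec b$ obtained by matching in (O6) or (O7) lie in
$W_{n-1}$, by Lemma~\ref{lem:W}(2). The result is built by pairing from $\zero$,
the elements $\vec b$, and at most one value of a new operation at some of these
elements. The claim holds for that value by the previous paragraph or by
induction, and $W_n$ is closed under pairing.

The second case follows from the first by induction on $n$, since the immediate
subterms of a term with at most $n$ symbols have at most $n-1$ symbols. The third
follows because $V^e_n$ is built by pairing from $\zero$ and closed terms with at
most $n$ symbols.
\end{proof}

\begin{definition}
\label{def:Ae}
Let $e\in\NN$. We define $v_n\in W_n$ by recursion on $n$. Given
$v_0,\dots,v_{n-1}$, Lemma~\ref{lem:bound} shows that the value of $V^e_n$ is the
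same for all continuations of this sequence, and lies in $W_n$. Let $v_n$ be this
value. We write $\wh{A}_e$ for the set $A$ with the operations $\wh{g}$ determined
by the resulting sequence. For an $\Omega$-term $t$, we write $\val{t}_e$ for its
value in $\wh{A}_e$ when each variable is interpreted as itself.
\end{definition}

Thus
\begin{equation}
\label{eq:v}
v_n=\val{V^e_n}_e,\quad\text{and this evaluation consults $v_m$ only for $m<n$.}
\end{equation}

\begin{proposition}
\label{prop:compute}
We have $v_n\in\Ac$ and $\val{t}_e\in\At$ for all $n$ and $t$. The relation
$\val{s}_e=\val{t}_e$ is a decidable relation of $e$, $s$ and $t$, and does not
depend on $B$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decide}, the basic steps of the first three kinds do not lead
out of $\At$ or out of $\Ac$. They can be carried out effectively on terms which
represent the elements concerned, by algorithms not depending on $B$. The terms
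$U_n$ and $V^e_n$ are computable. By~(\ref{eq:v}) and recursion on $n$, we can
therefore compute from $e$ and $n$ a closed term whose value in $A$ is $v_n$. We
can then carry out the evaluation of any term $t$, and obtain a term $t'$ with
$\val{t}_e=|t'|$. It remains to apply Lemma~\ref{lem:decide}(2).
\end{proof}

\subsection{Closed instances}

The identities (I6) will supply witnesses for closed terms only. To reach terms
with variables, we show that the elements $\sK\num{N}$ behave like variables in
any given evaluation, once $N$ is large.

For an $\Omega$-term $t$ and $N\in\NN$, let $t^N$ be the closed term obtained by
substituting $\sK\,\num{N+i}$ for each $x_i$. By Lemma~\ref{lem:decide}(2), there
is a well-defined map
\[
\theta_N\colon\At\longrightarrow\Ac,\qquad |t|\longmapsto|t^N|.
\]
It commutes with the operations of $A$ and is the identity on $\Ac$. Note that
the blocks of $t^N$ are the terms $u^N$, for the blocks $u$ of $t$.

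\begin{lemma}
\label{lem:theta}
Let $a,b\in\At$ and $g\in\Delta\setminus\{\sK\}$. For all sufficiently large $N$:
\begin{enumerate}
\item if $a\neq b$, then $\theta_Na\neq\theta_Nb$;
\item if $a$ is not formal with head $g$, then neither is $\theta_Na$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=|s|$ and $b=|t|$. We prove the first clause by induction on the larger of
the depths of $s$ and $t$. Let $u$ and $u'$ be two of the blocks of $s$ and $t$,
with $|u|\neq|u'|$. We claim that $\theta_N|u|\neq\theta_N|u'|$ for large $N$.

This is clear if both are variables. If neither is a variable, then they begin
with different symbols, or the induction hypothesis applies to a pair of
corresponding arguments. Suppose finally that $u=x_i$ and that $u'$ is not a
variable. Equality then forces $u'=\sK u''$ with $\theta_N|u''|=\num{N+i}$. Let
$k$ be the number of symbols of $u''$. The elements $\theta_Nx_j$ are opaque, so
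$\theta_N|u''|\in W_k$ by Lemma~\ref{lem:W}(1). By Lemma~\ref{lem:W}(3), equality
is impossible for $N>k$. This proves the claim.

Hence for large $N$ the substitution does not change the partition of the blocks
by their values. By Lemma~\ref{lem:free}(2), $|s|\neq|t|$ then implies
$|s^N|\neq|t^N|$.

For the second clause, suppose that $\theta_Na$ is formal with head $g$. By
Lemma~\ref{lem:decide}(1), $\theta_Na=\theta_N|u|$ for a block $u$ of $s$. As
$g\neq\sK$, the block $u$ begins with $g$, and so $a\neq|u|$. There are finitely
many blocks, so by the first clause this happens for only finitely many $N$.
\end{proof}

\begin{proposition}
\label{prop:closed}
If $\val{s}_e\neq\val{t}_e$, then $\val{s^N}_e\neq\val{t^N}_e$ for all
sufficiently large $N$.
\end{proposition}
\begin{proof}
The evaluation of $\wh{t}(x_0,x_1,\dots)$ consists of finitely many basic steps,
all on elements of $\At$. The map $\theta_N$ commutes with the operations of $A$,
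so it preserves the successful tests and the components which they extract. It
fixes every $v_n$, by Proposition~\ref{prop:compute}. For large $N$ it also
preserves the unsuccessful tests, by Lemma~\ref{lem:theta}. So for large $N$, the
evaluation of $\wh{t}(\theta_Nx_0,\theta_Nx_1,\dots)$ goes through the same steps,
with every element replaced by its image under $\theta_N$.

The operations $\zero$, $\sS$ and $\sK$ are the same in $A$ and in $\wh{A}_e$, so
the result of this second evaluation is $\val{t^N}_e$. Thus
$\val{t^N}_e=\theta_N\val{t}_e$ for large $N$, and likewise for $s$. Now apply
Lemma~\ref{lem:theta}(1).
\end{proof}

\section{Decidable theories as reducts of complete theories}
\label{sec:complete}

We now choose the input $e$, and show that $\Gamma_e$ is then a basis of an
equationally complete conservative extension of $E$.

\subsection{The fixed point}
\label{sec:fixed}

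Fix a computable enumeration of all pairs of closed $\Omega$-terms. For
$e\in\NN$, let $w'_e$ be the concatenation, in this order, of the words $st\#$ for
those pairs $(s,t)$ with $\val{s}_e\neq\val{t}_e$. This word is infinite, since
distinct numerals have distinct values. By Proposition~\ref{prop:compute}, its
$n$-th letter is computable from $e$ and $n$. By Lemma~\ref{lem:kleene}, we may
therefore fix $e$ such that
\begin{equation}
\label{eq:fix}
\text{$e$ lists exactly the pairs $(s,t)$ of closed terms with
$\val{s}_e\neq\val{t}_e$.}
\end{equation}
We drop the index $e$ from $\Gamma_e$, $\wh{A}_e$, $V^e_n$ and $\val{-}_e$. The
words $w'_e$ do not depend on $B$. So the same $e$ and the same $\Gamma$ serve for
all generic models $B$.

\begin{proposition}
\label{prop:sound}
The algebra $\wh{A}$ is a model of $\Gamma$.
\end{proposition}
\begin{proof}
Since $\zero$ and pairing are unchanged, (I1) holds by (O6) and (I2) holds by
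(O1). The identities (I7) hold by (O5).

The first identities of (I3) and (I5) hold by (O2), (O3) and~(\ref{eq:v}). For the
second ones, let $j$ be the value of $y$. If $j=\num{n}$, they say that
$\wh{U}_{n+1}(b)=\wh{\sT}\wh{U}_n(b)$ and $\val{V_{n+1}}=\wh{\sT}\val{V_n}$. Both
follow from (I1) and~(\ref{eq:step}), since $d$ and $e$ list pairs of terms. If
$j$ is not a numeral, then neither is $\sS j$, and the two identities are the last
two equations of (O6).

Consider (I4). If $j=\num{n}$, the first entry of $U_n$ is $\pr{\zero,\zero}$, or
is $\pr{p^\circ,q^\circ}$ with $p\approx q$ in $E$. Its two members take the same
value, because the $\Sigma$-reduct of $\wh{A}$ satisfies $E$. If $j$ is not a
numeral, both sides evaluate to $\sL\sL\sH(j,b)$ by (O1).

By (O4), the identities (I6) hold provided that
$\wh{\sL}\wh{\sL}\wh{\sP}j\neq\wh{\sR}\wh{\sL}\wh{\sP}j$ for all $j\in A$. If $j$
is not a numeral, these are the distinct formal elements $\sL\sL\sP j$ and
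$\sR\sL\sP j$. If $j=\num{n}$, they are $\val{s}$ and $\val{t}$, where $\pr{s,t}$
is the first entry of $V_n$. Either $(s,t)=(\zero,\pr{\zero,\zero})$, or $(s,t)$
is listed by $e$. In both cases $\val{s}\neq\val{t}$, in the second
by~(\ref{eq:fix}).

Finally consider (I8). By Lemma~\ref{lem:match}(2) and induction on subterms, each
proper subterm of $\mu_i$ defines the same function in $\wh{A}$ as in $A$. Hence
(O7) applies at the outermost symbol, and gives
$\wh{\mu}_i(\vec b)=\wh{g}_i(b_1,\dots,b_{k_i})$.
\end{proof}

\begin{proposition}
\label{prop:adequate}
If $\val{s}=\val{t}$, then $\Gamma\vdash s\approx t$.
\end{proposition}
\begin{proof}
Let $F$ be the algebra of $\Omega$-terms modulo $\Gamma$, and write $[t]$ for the
class of $t$. Since $\Gamma$ proves $E$, Lemma~\ref{lem:decide}(2) gives a
well-defined map
\[
h\colon\At\longrightarrow F,\qquad |t|\longmapsto[t],
\]
which preserves the operations of $A$. We claim that
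\begin{equation}
\label{eq:h}
h(\wh{g}(a_1,\dots,a_k))=g(ha_1,\dots,ha_k)
\end{equation}
for $g\in\Omega$ and $a_1,\dots,a_k\in\At$, provided that $h(v_m)=[\sP\num{m}]$ for
every $v_m$ consulted in this evaluation.

We use induction on the length of the evaluation, so that $h$ preserves the new
operations called within it. If no clause applies, (\ref{eq:h}) is immediate, and
for (O3) it is the proviso. For (O1) it follows from (I2) and (I4). For (O2) it
follows from the identity $\sH(\num{n},x)\approx U_n(x)$ of
Proposition~\ref{prop:derive}. In (O4), the condition
$a=\wh{\sL}\wh{\sL}\wh{\sP}j$ gives $ha=\sL\sL\sP(hj)$ by induction, so that (I6)
applies; the other condition is treated in the same way. For (O5) we use (I7), for
(O6) we use (I1), (I3) and (I5), and for (O7) we use (I8). This proves the claim.

By the claim, (\ref{eq:v}) and Proposition~\ref{prop:derive}, induction on $n$
gives
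\[
h(v_n)=h\val{V_n}=[V_n]=[\sP\num{n}].
\]
So the proviso always holds. It follows that $h\val{t}=[t]$ for every term $t$,
which proves the proposition.
\end{proof}

\begin{theorem}
\label{thm:gamma}
The consequences of $\Gamma$ form an equationally complete conservative extension
of $E$. Every generic model of $E$ embeds in the $\Sigma$-reduct of a model of
$\Gamma$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sound}, an arbitrary generic model $B$ is a
$\Sigma$-subalgebra of a model of $\Gamma$. In particular $\Gamma$ is consistent,
and every $\Sigma$-identity which it proves holds in $B$ and so belongs to $E$.
Conversely, $\Gamma$ proves $E$ by Proposition~\ref{prop:derive}.

Suppose that $\Gamma$ does not prove the $\Omega$-identity $s\approx t$. Then
$\val{s}\neq\val{t}$ by Proposition~\ref{prop:adequate}, and
$\val{s^N}\neq\val{t^N}$ for some $N$ by Proposition~\ref{prop:closed}.
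By~(\ref{eq:fix}), the pair $(s^N,t^N)$ is listed by $e$. As $s^N\approx t^N$ is a
substitution instance of $s\approx t$, Proposition~\ref{prop:derive} gives
$\Gamma\cup\{s\approx t\}\vdash x_0\approx x_1$.
\end{proof}

\subsection{One operation and one identity}

It remains to shrink the presentation. We use two published results. By
Pixley~\cite{Pixley}, a variety with a ternary term satisfying the identities (I7)
has distributive and permutable congruences. By Padmanabhan and
Quackenbush~\cite{PQ}, the equational theory of a finitely based variety with
distributive and permutable congruences is one-based.

\begin{lemma}
\label{lem:shrink}
Let $\Gamma$ be as in Theorem~\ref{thm:gamma}, let $\Omega'\subseteq\Omega$ contain
$\ast$, and let $E'$ be the set of $\Omega'$-identities provable from $\Gamma$.
Then $E'$ is one-based and equationally complete, and its clone is isomorphic to
that of the theory with basis $\Gamma$.
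\end{lemma}
\begin{proof}
Translate each $\Omega$-term $t$ into an $\Omega'$-term $t^\flat$ by replacing each
symbol $g_i\notin\Omega'$ with $\mu_i$, or with $\mu_i(x_0)$ if $g_i$ is a constant.
By (I8) we have $\Gamma\vdash t\approx t^\flat$, which gives the isomorphism of
clones.

Let $\Gamma'$ consist of the translations of the members of $\Gamma$, together with
$\mu_i(x_0)\approx\mu_i(x_1)$ for each constant $g_i\notin\Omega'$. This is a finite
subset of $E'$. Every non-empty model of $\Gamma'$ becomes a model of $\Gamma$ when
we define the missing operations by the terms $\mu_i$. Hence $\Gamma'$ is a basis of
$E'$. For the same reason, if a model of $E'$ with at least two elements satisfies
an $\Omega'$-identity, then this identity is consistent with $\Gamma$, and so belongs
to $E'$ by Theorem~\ref{thm:gamma}. Thus the consistent theory $E'$ is equationally
complete. Finally, the term $\sM(x_0,x_1,x_2)^\flat$ satisfies (I7) in $E'$, so $E'$
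is one-based.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $E$ be a consistent equational theory in a finite signature $\Sigma$. The
following are equivalent.
\begin{enumerate}
\item $E$ is decidable.
\item $E$ has a finitely based, equationally complete conservative extension.
\item $E$ has a one-based, equationally complete conservative extension whose
signature consists of $\Sigma$ and one new binary symbol.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (3) follows from Theorem~\ref{thm:gamma} and
Lemma~\ref{lem:shrink}, with $\Omega'=\Sigma\cup\{\ast\}$. Clearly (3) implies (2),
and (2) implies (1) by Proposition~\ref{prop:easy}.
\end{proof}

\section{Embeddings of clones and of models}
\label{sec:consequences}

We finish by restating the theorem for clones and drawing some consequences for
minimal varieties.

\subsection{Finitely presented simple clones}

For clones there is no need to keep the original symbols, and we can allow
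infinitely many of them.

\begin{proposition}
\label{prop:countable}
Let $E$ be a consistent decidable equational theory in a computable signature
$\Sigma=\{f_0,f_1,\dots\}$. Then $\Clo{E}$ embeds in $\Clo{E_1}$ for some consistent
decidable equational theory $E_1$ in a finite signature.
\end{proposition}
\begin{proof}
This time let $\Delta$ consist of $\zero$, $\sS$, pairing and a binary symbol $\ap$,
and let $A$ be as in Definition~\ref{def:A}. Translate each
$(\Sigma\cup\Delta)$-term $t$ into a $\Delta$-term $t^\natural$ by replacing
$f_n(t_1,\dots,t_k)$ with $\ap(\num{n},\pr{t_1,\dots,t_k,\zero})$ throughout. Let
$E_1$ be the equational theory in $\Delta$ generated by the translations of the
members of $E$.

Define a $\Delta$-algebra $A'$ on the set $A$ by keeping $\zero$, $\sS$ and pairing,
and changing the value of $\ap$ at $(\num{n},\pr{a_1,\dots,a_k,\zero})$ to
$f_n(a_1,\dots,a_k)$ whenever $k$ is the arity of $f_n$. For a $\Sigma$-term $p$, the
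term $p^\natural$ defines in $A'$ the same function as $p$ does in $A$. So $A'$ is a
model of $E_1$. As $A$ contains a generic model of $E$, the translation induces an
embedding $\Clo{E}\to\Clo{E_1}$, and $E_1$ is consistent.

By Lemma~\ref{lem:decide}, $\At$ is a subalgebra of $A'$ whose operations and equality
are computable on representing terms. The same lemma shows that
$|t|\mapsto[t^\natural]$ is a well-defined map from $\At$ to the algebra of
$\Delta$-terms modulo $E_1$. This map preserves the operations of $A'$ and sends each
variable to its class. Hence two $\Delta$-terms are equal modulo $E_1$ if and only if
they have the same value in $A'$ when each variable is interpreted as itself. This
condition is decidable.
\end{proof}

\begin{theorem}
\label{thm:clones}
\begin{enumerate}
\item The clone of any consistent decidable equational theory in a computable
signature embeds in a simple clone presented by one binary generator and one
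relation.
\item A non-trivial finitely generated clone has solvable word problem if and only if
it embeds in a finitely presented simple clone.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:countable} we may assume in the first clause that the
signature is finite. We then apply Theorem~\ref{thm:gamma} and Lemma~\ref{lem:shrink}
with $\Omega'=\{\ast\}$. This also gives one direction of the second clause.
Conversely, a finitely presented simple clone has solvable word problem by
Proposition~\ref{prop:easy}. So does each of its finitely generated subclones, as we
see by expressing the generators of the subclone as terms.
\end{proof}

\subsection{Models of the extension}

An equationally complete conservative extension cannot always retain every model of
$E$. The one which we have constructed retains all that it can.

\begin{corollary}
\label{cor:models}
Let $E$ be a consistent decidable equational theory in a finite signature $\Sigma$, and
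let $E'$ be the one-based extension constructed in the proof of
Theorem~\ref{thm:main}. For a model $C$ of $E$ with at least two elements, the
following are equivalent.
\begin{enumerate}
\item $C$ embeds in the $\Sigma$-reduct of a model of $E'$.
\item $C$ embeds in the $\Sigma$-reduct of a model of some equationally complete
conservative extension of $E$.
\item $C$ embeds in a generic model of $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). A model with at least two elements of an equationally complete
theory is generic for that theory. If the theory is conservative over $E$, the
$\Sigma$-reduct of such a model is generic for $E$. So (2) implies (3). Finally, (3)
implies (1) by Theorem~\ref{thm:gamma}.
\end{proof}

\begin{example}
Let $E$ be the theory of groups. Every group $G$ embeds in a generic group, namely the
product of $G$ with a free group of countably infinite rank. So every group embeds in a
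model of $E'$. Now take a finitely presented group $G$ with unsolvable word problem,
and let $G'$ be the model of $E'$ with the same generators and relations. Two group
words are equal in $G'$ if and only if they are equal in $G$, because $G$ embeds in a
model of $E'$. Thus a one-based minimal variety, whose identities are necessarily
decidable, can contain a finitely presented algebra with unsolvable word problem.

For unital rings, on the other hand, condition (3) is a real restriction. A ring of
characteristic $2$ embeds in no generic ring, since $1+1\approx0$ holds in each of its
extensions.
\end{example}

\subsection{The cost of deciding a complete theory}

The algorithm of Proposition~\ref{prop:easy} comes with no bound on its running time.
Our last result shows that no computable bound holds for all the theories to which it
applies, whichever algorithms are used.

\begin{corollary}
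Every decidable set of binary words reduces in linear time to some one-based,
equationally complete equational theory.
\end{corollary}
\begin{proof}
Let $J$ be such a set. Take unary symbols $f_0,f_1,g$ and constants $c,c'$, and write
$f_w=f_{i_1}\cdots f_{i_n}$ for a binary word $w=i_1\cdots i_n$. Let $E$ be generated by
the identities $gf_wc\approx c'$ for $w\in J$. Read from left to right, these form a
length-reducing rewriting system without overlaps, so every term has a unique and
computable normal form. Hence $E$ is consistent and decidable, and it contains
$gf_wc\approx c'$ if and only if $w\in J$. The last property passes to the conservative
extension given by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
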